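\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\ce}{\mathcal E}
\newcommand{\ca}{\mathcal A}
\newcommand{\cu}{\mathcal U}
\newcommand{\cd}{\mathcal D}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ci}{\mathcal I}
\newcommand{\fs}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sS}{\mathsf S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\Rho}{\mathsf P}
\newcommand{\nd}{\nabla}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\SL}{SL}
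\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Supersymmetry for Quaternionic Structures]{Supersymmetry and the
Classification of Invariant Operators for Quaternionic Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any quaternionic manifold the twistor-D operator generates an action
of the Lie superalgebra $\gl(2|2)$. It is shown that this action
accounts for all invariant differential operators, linear and
multilinear, between components of the exterior forms, and for a
larger class of operators between spinor fields. These operators
correspond bijectively to homomorphisms of Kac modules with
coefficients in the Pontryagin forms. As applications we place the
fourth order operators of Gover and Slov\'ak in new elliptic complexes,
construct a quaternionic $Q$-curvature, and prove that every global
invariant of quaternionic structures is a characteristic number.
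\end{abstract}

\maketitle

\section{Introduction}

An {\em almost Grassmannian structure} of type $(2,q)$, $q\ge2$, on a
manifold $M$ of dimension $2q$ consists of identifications
\begin{equation}\label{fund}
\C\otimes TM=\ce^A\otimes\ce_{A'},\qquad
\wedge^q\ce^A\simeq\wedge^2\ce_{A'},
\end{equation}
where the spinor bundles $\ce^A$ and $\ce_{A'}$ have ranks $q$ and $2$.
We consider the two real forms modelled on the groups
$G=\SL(1+q/2,\mathbb H)$ and $G=\SL(2+q,\mathbb R)$. We call a structure
{\em half-flat} if $q>2$ and it is torsion-free, or if $q=2$ and the
primed half of its Weyl curvature vanishes. For the first real form
these are the {\em quaternionic} manifolds of Salamon \cite{Sal},
together with the anti-self-dual conformal four-manifolds. For the
second they are the para-quaternionic manifolds.

Gover and Slov\'ak \cite{GS} introduced the twistor-D operator and
showed that it reduces every invariant problem for these geometries to
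a problem about submodules for a parabolic subgroup of $G$. They left
open whether such problems can be solved. As evidence they constructed
curved analogues of the non-standard fourth order operators between
exterior forms. Here we solve the problem on half-flat structures for
all operators between forms, of any order, with any number of
arguments, and including those which vanish on the flat model. The
solution extends to the weighted spinor bundles whose unprimed indices
have a Young symmetry with at most two columns, for the operators which
do not use the second identification in \eqref{fund}. We call such
operators {\em balanced}. The main results are the following.\\
$\bullet$ The twistor-D operator generates an action of $\gl(2|2)$,
and the relations of this superalgebra hold with no curvature
corrections -- see Theorem \ref{susy}.\\
$\bullet$ The balanced invariant operators between two-column bundles
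correspond bijectively to homomorphisms from a Kac module to a tensor
product of Kac modules with the algebra of Pontryagin forms -- see
Theorem \ref{main}. The Kac modules are finite dimensional and do not
depend on $q$. In particular every flat operator of this kind has a
canonical curved analogue, and every identity between the flat
operators persists.\\
$\bullet$ On quaternionic manifolds, exact sequences of Kac modules
give elliptic complexes. Each Gover--Slov\'ak operator, suitably
normalised, lies in such a complex -- see Theorems \ref{ell} and
\ref{complex}.\\
$\bullet$ There is a closed $4$-form which generalises Branson's
$Q$-curvature. Every natural form whose integral is independent of the
scale is a characteristic form plus a natural exact form -- see
Theorems \ref{Qthm} and \ref{DS}.

Much is known about the existence of invariant operators. The linear
ones on the flat model are classified by homomorphisms of generalised
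Verma modules \cite{BC}. On quaternionic manifolds there are the
complexes of Salamon, Baston, Widdows and \v Cap--Sou\v cek
\cite{Sal,Bas,Wid,CS}. For general parabolic geometries there are the
BGG sequences \cite{CSS} and their multilinear pairings \cite{CD}.
These constructions do not say which other operators exist in the
curved case, nor which relations survive there. In conformal geometry
some flat operators have no curved analogue at all \cite{Gr,GH}.

Several of the ideas used below have precedents. On the flat model
Theorem \ref{main} is a form of {\em super duality}, which was
conjectured by Cheng, Wang and Zhang \cite{CWZ} and proved by Cheng and
Lam \cite{CL}; see \cite{CLW} for tensor products. The flat action of
$\gl(2|2)$ is one of Howe's dual pairs \cite{Howe}. So our main result
says that super duality survives curvature, and that the only new
operators come from the Pontryagin forms. Superalgebras acting on forms
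are familiar in the presence of a metric, for instance on hyperk\"ahler
cones \cite{Sin}, on quaternionic K\"ahler manifolds \cite{ChLW} and on
the conformal ambient space \cite{BG}. Our count of indices is of the
kind used in Gilkey's theorem \cite{ABP}. Theorem \ref{DS} is the
quaternionic counterpart of the Deser--Schwimmer conjecture of
conformal geometry, proved in \cite{BGP} for flat structures and by
Alexakis \cite{Alx} in general. In contrast with that case, no local
invariants other than characteristic forms appear.

The next section fixes notation, and the superalgebra is constructed in
Section \ref{calculus}. Section \ref{invariants} contains the
classification. The applications occupy Sections \ref{complexes} and
\ref{global}, and some remarks follow in Section \ref{remarks}. Two
auxiliary lemmas are proved in the Appendices.

\section{Preliminaries}\label{prelim}

We use the abstract index conventions of \cite{GS}, where the facts
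recalled in this section may be found; see also \cite{BE}. All bundles
are complexified. The spinor bundles need only exist locally, since
the operators between forms which we obtain are natural.

\smallskip\noindent{\bf Scales and twistors.}
We write $\ce[1]=\wedge^2\ce_{A'}$, and in the split case we orient this
bundle. Then $\ce[w]$ is defined for all real $w$. A {\em scale} is a
positive section $\xi$ of $\ce[1]$. It determines connections $\nd$ on
the spinor bundles, with $\nd\xi=0$, and a Rho-tensor
$\Rho^{A'B'}_{AB}$.

The local twistor bundle $\ce^\alpha$ has rank $q+2$. It comes with an
invariant injection $X^\alpha_{A'}$ of $\ce^{A'}$ and an invariant
projection $Y^A_\alpha$ onto the quotient $\ce^A$. A scale splits this
sequence:
\begin{equation}\label{split}
\delta^\alpha_\beta=\lambda^\alpha_AY^A_\beta+X^\alpha_{A'}\xi^{A'}_\beta .
\end{equation}
For another scale $\hat\xi$, with $\Upsilon=-d\log(\hat\xi/\xi)$, we have
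\begin{equation}\label{change}
\hat\lambda^\alpha_A=\lambda^\alpha_A+X^\alpha_{A'}\Upsilon^{A'}_A .
\end{equation}
The twistor connection is invariant and preserves a volume form on
$\ce^\alpha$. Coupled to the spinor connections, it is described by
\begin{equation}\label{conn}
\begin{aligned}
\nd^{A'}_AX^\alpha_{B'}&=\delta^{A'}_{B'}\lambda^\alpha_A,&
\nd^{A'}_A\lambda^\alpha_B&=-\Rho^{A'B'}_{AB}X^\alpha_{B'},\\
\nd^{A'}_AY^B_\alpha&=-\delta^B_A\xi^{A'}_\alpha,&
\nd^{A'}_A\xi^{B'}_\alpha&=\Rho^{A'B'}_{AB}Y^B_\alpha .
\end{aligned}
\end{equation}

\smallskip\noindent{\bf Half-flat structures.}
A structure is half-flat exactly when the curvature of the twistor
connection annihilates $X^\alpha_{A'}$; see \cite[Section 3 and
Appendix A]{GS}. {\em From now on all structures are half-flat.} The
connections $\nd$ are then torsion-free and $\Rho$ is symmetric. The
curvatures of the spinor bundles are linear in $\Rho$ and in the {\em
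Weyl spinor} $W_{ABC}{}^D$, which is trace-free and symmetric in its
lower indices.

\smallskip\noindent{\bf Invariant operators.}
Fix $q$ and the real form, and let $G_0$ be the structure group of
\eqref{fund}. A {\em semi-invariant} of weighted spinor fields
$v_1,\dots,v_t$ is a $G_0$-equivariant polynomial in $\Rho$, $W$, the
$v_j$ and their covariant derivatives, which is linear in each $v_j$.
Two semi-invariants are identified if they agree for all structures,
scales and fields. An {\em invariant operator} is a semi-invariant
whose value does not depend on the scale. We allow $t=0$. Operators
which are polynomial in their arguments reduce to these by
polarisation.

\smallskip\noindent{\bf Forms.}
The bundle of $j$-forms is the sum of irreducible bundles
$\Lambda^{r,s}$, with $r+s=j$ and $q\ge r\ge s\ge0$. Here the unprimed
indices of $\Lambda^{r,s}$ have the Young symmetry with two columns of
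lengths $r$ and $s$.

\section{Twistor calculus and supersymmetry}\label{calculus}

Let $\cu\to M$ be the bundle of frames $(e_1,e_2)$ of $\ce^{A'}$ adapted
to the real form. Its structure group is $\GL(1,\mathbb H)$ or
$\GL^+(2,\mathbb R)$. In the first case it is, up to a double covering,
the Swann bundle \cite{Sal,Sw}. We pull all bundles and connections
back to $\cu$. There the primed indices become numerical indices
$i,j,\ldots\in\{1,2\}$, and we have two tautological twistors
$X^\alpha_i$.

The one-forms $\nd X^\alpha_i$ identify $\C\otimes T\cu$ with
$\ce^\alpha\oplus\ce^\alpha$. Indeed they map the vertical vectors onto
$\ce^{A'}\oplus\ce^{A'}$, and by \eqref{conn} they induce \eqref{fund} on
the quotient. So we may define operators $D^i_\alpha$ on twistor fields
over $\cu$ by
$$
\nd=(\nd X^\alpha_i)\,D^i_\alpha,\qquad\text{whence}\qquad
D^i_\alpha X^\beta_j=\delta^i_j\delta^\beta_\alpha .
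$$
The operators $X^\alpha_jD^i_\alpha$ differentiate along the fundamental
vector fields, and $\lambda^\alpha_AD^i_\alpha=\nd^i_A$ in any scale. Thus
on weighted twistors $D^i_\alpha$ is the twistor-D operator of
\cite{GS}, written in the frame.

\begin{lemma}\label{bianchi}
The operators $D^i_\alpha$ commute on functions, and
$$
[D^i_\alpha,D^j_\beta]v^\delta=\epsilon^{ij}W_{\alpha\beta\gamma}{}^\delta v^\gamma .
$$
The tensor $W_{\alpha\beta\gamma}{}^\delta$ is trace-free and
$W_{\alpha\beta\gamma}{}^\delta X^\gamma_i=0$. Both
$W_{\alpha\beta\gamma}{}^\delta$ and
$D^i_\varepsilon W_{\alpha\beta\gamma}{}^\delta$ are symmetric in all their
lower twistor indices.
\end{lemma}
\begin{proof}
The twistor connection induces a connection on $\C\otimes T\cu$. Its
torsion is the twistor curvature applied to the $X_i$, and so vanishes.
Write $R^{ij}_{\alpha\beta\gamma}{}^\delta$ for the twistor curvature. The
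first Bianchi identity reads
$$
R^{ij}_{\alpha\beta\gamma}{}^\delta\delta^k_l+
R^{jk}_{\beta\gamma\alpha}{}^\delta\delta^i_l+
R^{ki}_{\gamma\alpha\beta}{}^\delta\delta^j_l=0 .
$$
Taking $i=j=1$ and $k=l=2$ gives $R^{11}=0$ in every frame. Hence
$R^{ij}=\epsilon^{ij}W$, with $W$ symmetric in $\alpha,\beta$. Taking $i=1$
and $j=k=l=2$ gives
$W_{\alpha\beta\gamma}{}^\delta=W_{\gamma\alpha\beta}{}^\delta$. The second
Bianchi identity now says that
$D^i_\varepsilon W_{\alpha\beta\gamma}{}^\delta$ is symmetric in
$\varepsilon,\beta$. The remaining claims hold because the twistor
curvature is trace-free and annihilates $X_i$.
\end{proof}

With a suitable normalisation, the Weyl spinor is the component
$\lambda^\alpha_A\lambda^\beta_B\lambda^\gamma_CY^D_\delta
W_{\alpha\beta\gamma}{}^\delta$.

\smallskip\noindent{\bf The superalgebra.}
Let $\ca$ be the algebra of complex differential forms on $\cu$. Its
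elements are polynomials in the anticommuting variables
$\theta^\alpha_a=\nd X^\alpha_a$, $a=1,2$, whose coefficients are twistor
fields. Letting $D^i_\alpha$ act on the coefficients, we define
derivations of $\ca$ by
\begin{equation}\label{gens}
\sQ^i_a=\theta^\alpha_aD^i_\alpha,\quad
\sS^a_i=X^\alpha_i\frac{\partial}{\partial\theta^\alpha_a},\quad
\sA^i_j=X^\alpha_jD^i_\alpha,\quad
\sB^a_b=\theta^\alpha_b\frac{\partial}{\partial\theta^\alpha_a}.
\end{equation}
The first two are odd and the last two are even. We shall make repeated
use of the following observation:
\begin{equation}\label{three}
T_{\alpha\beta\gamma}\,\theta^\alpha_a\theta^\beta_b\theta^\gamma_c=0
\quad\text{for every symmetric }T_{\alpha\beta\gamma}.
\end{equation}
It holds because the left hand side is skew in $a,b,c\in\{1,2\}$.

\begin{theorem}\label{susy}
On every half-flat structure the operators \eqref{gens} satisfy the
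relations of the matrix units of the Lie superalgebra $\fs=\gl(2|2)$.
In particular the $\sQ^i_a$ anticommute with each other, as do the
$\sS^a_i$, and
\begin{gather*}
\sS^a_i\sQ^j_b+\sQ^j_b\sS^a_i=\delta^a_b\sA^j_i+\delta^j_i\sB^a_b,\\
[\sA^i_j,\sQ^k_a]=-\delta^k_j\sQ^i_a,\qquad
[\sB^a_b,\sQ^i_c]=\delta^a_c\sQ^i_b .
\end{gather*}
\end{theorem}
\begin{proof}
Since $D^i_\alpha X^\beta_j=\delta^i_j\delta^\beta_\alpha$, the brackets
are those of the polarisation operators in the four vector variables
$X_1,X_2,\theta_1,\theta_2$, apart from terms containing
$[D^i_\alpha,D^j_\beta]$. Each such term is a multiple of
$$
Z^\alpha\tilde Z^\beta W_{\alpha\beta\gamma}{}^\delta\,
\theta^\gamma_c\frac{\partial}{\partial\theta^\delta_c},
$$
where $Z$ and $\tilde Z$ are among the four variables. If one of them
is an $X_i$ this vanishes by Lemma \ref{bianchi}. Otherwise it vanishes
by \eqref{three}.
\end{proof}

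We write $\fs=\fs_{-1}\oplus\fs_0\oplus\fs_1$. The summands are spanned,
in this order, by the $\sS$'s, by the $\sA$'s and $\sB$'s, and by the
$\sQ$'s. Thus $\fs_0=\gl(2)\oplus\gl(2)$. The products of the $\sQ$'s
form the exterior algebra $\wedge\fs_1$, of dimension $16$. We write
$\sQ^J$ for such a product and $|J|$ for its length. As the connection
on $\cu$ is torsion-free, the exterior derivative is
$$
d=\sQ^1_1+\sQ^2_2 .
$$
The $\sS$'s are the contractions with the fundamental vector fields.
Their joint kernel $\ca_0$ consists of the polynomials in
$\theta^A_a=Y^A_\alpha\theta^\alpha_a$, that is of the sections of
$\wedge(\ce_A\otimes\C^2)$ over $\cu$.

\smallskip\noindent{\bf Kac modules.}
Let $V=V'\otimes V''$ be a finite dimensional irreducible
$\fs_0$-module, where the $\sA$'s act on $V'$ and the $\sB$'s on $V''$.
We suppose that $V'$ has real weights and that $V''$ has an integral
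highest weight $(r,s)$. We call $(r,s)$ the {\em type} of $V$, and $r+s$
its {\em degree}, which also fixes its parity. The {\em charge} $c(V)$
is the scalar by which the central element $\sA^i_i+\sB^a_a$ acts.

The space $\Hom_{\fs_0}(V,\ca_0)$ is the space of sections of a bundle
$\ce(V)$ on $M$. By the Cauchy decomposition of
$\wedge(\ce_A\otimes\C^2)$, this bundle is non-zero exactly when
$q\ge r\ge s\ge0$. It is then irreducible. Its lower unprimed indices
have the Young symmetry with columns of lengths $r$ and $s$, while its
primed indices and its weight are given by $V'$ and are arbitrary. We
extend the notation to direct sums. For example $\ce(\odot^j\fs_1)$ is
the bundle of $j$-forms, and all of its components have charge zero.

The {\em Kac module} \cite{Kac} of $V$ is
$$
K(V)=U(\fs)\otimes_{U(\fs_0\oplus\fs_{-1})}V=\wedge\fs_1\otimes V,
$$
where $\fs_{-1}$ acts trivially on $V$. By Frobenius reciprocity,
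\begin{equation}\label{frob}
\Gamma(\ce(V))=\Hom_\fs(K(V),\ca).
\end{equation}

\smallskip\noindent{\bf Pontryagin forms.}
For $k\in\mathbb Z$ let $C_k$ be the one-dimensional $\fs$-module on
which $\sA^i_j=-k\delta^i_j$ and $\sB^a_b=k\delta^a_b$. Then
$\ce(C_k)=\Lambda^{k,k}$, and $\wedge^4\fs_1\simeq C_2$ as an
$\fs_0$-module. We put
$$
\mathbf W^\delta_\gamma=\theta^\alpha_1\theta^\beta_2W_{\alpha\beta\gamma}{}^\delta,
\qquad p_k=\tr\mathbf W^k .
$$
Up to constants the $p_k$ are the Chern character forms of the twistor
connection, and $p_1=0$. We refer to $p_2,p_3,\dots$ as the {\em
Pontryagin forms}. By Lemma \ref{bianchi} and \eqref{three} they are
annihilated by $\fs_{\pm1}$. Moreover
$\sB^a_b\mathbf W=\delta^a_b\mathbf W$, and
$$
\sA^i_jW_{\alpha\beta\gamma}{}^\delta
=X^\varepsilon_jD^i_\alpha W_{\varepsilon\beta\gamma}{}^\delta
=-\delta^i_jW_{\alpha\beta\gamma}{}^\delta .
$$
Hence $p_k$ transforms as $C_k$. Let $\Pi=\C[p_2,p_3,\dots]$ be the
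polynomial algebra on symbols with this action of $\fs$. For a
partition $I$ with parts at least $2$ we write $p_I$ for the
corresponding monomial and $|I|$ for the sum of the parts.

\section{Invariant theory}\label{invariants}

Throughout this section $V_1,\dots,V_t$ and $V$ are irreducible
$\fs_0$-modules whose bundles are non-zero.

\begin{definition}
A semi-invariant $\ce(V_1)\times\dots\times\ce(V_t)\to\ce(V)$ is
\underline{balanced} if $c(V)=c(V_1)+\dots+c(V_t)$.
\end{definition}

Every semi-invariant between components of forms is balanced. The
identity matrix of $\gl(q+2)$ acts on the fibre of $\ce(V)$ by $-c(V)$,
and together with the Lie algebra of $G_0$ it spans
$\gl(2)\oplus\gl(q)$ over $\C$. So a balanced semi-invariant is
equivariant for the whole of $\gl(2)\oplus\gl(q)$.

Let us write $K=K(V_1)\otimes\dots\otimes K(V_t)$. By \eqref{frob}, and
because $\fs$ acts by derivations, sections $v_j$ of $\ce(V_j)$ define an
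$\fs$-homomorphism
\begin{equation}\label{product}
K\otimes\Pi\to\ca,\qquad
y_1\otimes\dots\otimes y_t\otimes p_I\mapsto v_1(y_1)\cdots v_t(y_t)\,p_I .
\end{equation}
Composing this with any $\varphi\in\Hom_\fs(K(V),K\otimes\Pi)$ gives a
section $\cd_\varphi(v_1,\dots,v_t)$ of $\ce(V)$. No scale has been used,
so $\cd_\varphi$ is an invariant operator. Our aim is to show that there
are no others.

\smallskip\noindent{\bf An example.}
For $f\in\Gamma(\ce[w])$ we have $\sA^i_jf=w\delta^i_jf$. Theorem
\ref{susy} shows that $\sS^2_1$ and $\sS^2_2$ annihilate
$\sQ^1_1\sQ^2_1f$, and that
$$
\sS^1_1\sQ^1_1\sQ^2_1f=(w+1)\sQ^2_1f,\qquad
\sS^1_2\sQ^1_1\sQ^2_1f=-(w+1)\sQ^1_1f .
$$
For $w=-1$ we obtain the second order operator
$\ce[-1]\to\ce_{[AB]}[-2]$ of \cite{Bas,GS}, which is the Yamabe
operator when $q=2$. The power $(\sQ^1_1\sQ^2_1f)^{q/2}$ gives Alesker's
Monge--Amp\`ere operator \cite{Ale}.

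\smallskip\noindent{\bf A normal form for semi-invariants.}
Choose a scale $\xi$. It defines a function $\ell=\log\xi(e_1,e_2)$ on
$\cu$, with $D^i_\alpha\ell=\xi^i_\alpha$. It also defines an
$\fs_0$-equivariant projection of algebras
$$
\rho:\ca\to\ca_0,\qquad\theta^\alpha_a\mapsto\lambda^\alpha_A\theta^A_a .
$$
Let $R=\wedge^2\fs_1\oplus\wedge^3\fs_1\oplus\wedge^4\fs_1$, let $\Sym R$ be
the free supercommutative algebra on $R$, and put
$$
\cp=\Sym R\otimes K\otimes\Pi .
$$
We define $\ev:\cp\to\ca_0$ by sending $\sQ^J\in R$ to $\sQ^J\ell$, using
\eqref{product} on the other factors, multiplying, and applying $\rho$.
This map is $\fs_0$-equivariant, because $\fs_0$ takes $\ell$ to
constants. So each $\Phi\in\Hom_{\fs_0}(V,\cp)$ gives a semi-invariant
$\ev\circ\Phi$ with values in $\ce(V)$.

\begin{lemma}\label{normal}
Every balanced semi-invariant with values in $\ce(V)$ is of the form
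$\ev\circ\Phi$.
\end{lemma}
\begin{proof}
Let $F$ stand for $\ell$, for $W_{\alpha\beta\gamma}{}^\delta$, or for a
coefficient tensor of some $v_j(y)$, $y\in V_j$. A {\em component} of
the iterated derivative $D^kF$ is obtained by contracting each lower
twistor index with $\lambda$, and the upper index, if there is one, with
$Y$ or $\xi$. For $F=\ell$ we take $k\ge2$, noting that
$\lambda^\alpha_AD^i_\alpha\ell=0$.

First we show that a semi-invariant is a polynomial in the components.
The lower indices of $F$ are annihilated by $X$, and $\sA^i_j$ acts on
the collection of tensors $D^kF$ by constant matrices, except that
$\sA^i_j\ell=\delta^i_j$. Together with $DX=\delta$ and the Leibniz rule
this gives the following.

\smallskip
$(*)$ {\em The contraction of $X$ into a lower index of $D^kF$ is a
linear combination, with constant coefficients, of tensors $D^{k-1}F'$
of the same kind with permuted indices. For $D\ell$ it is constant.}

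\smallskip\noindent
By \eqref{conn}, $\Rho$ is the component of $D^2\ell$. By \eqref{conn} and
$(*)$, the derivative $\nd$ of a component is a polynomial in the
components. Since $\Rho$, the Weyl spinor and the $v_j$ are components,
the claim follows.

Next we symmetrise. Exchanging two adjacent derivatives in $D^kF$
changes it by contractions of $D^aW$ with $D^bF$, where $a+b=k-2$. By
\eqref{split} and $(*)$, the components of these terms are polynomials
in components of lower order. So, by induction on $k$, we may replace
each $D^kF$ by its symmetrisation over the derivatives. If $F=W$ then,
modulo lower order terms, any derivative may be moved next to $W$.
There its twistor index may be exchanged with a lower index of $W$, by
Lemma \ref{bianchi}. Hence we may also suppose that $D^kW$ is
symmetrised over all of its $k+3$ lower twistor indices. All of these
substitutions are equivariant.

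Now evaluate the semi-invariant on $y\in V$. The result is a
$\GL(q)$-invariant polynomial in the symmetrised components and the
$\theta^A_a$. By Weyl's first fundamental theorem it is a linear
combination of complete contractions over the unprimed indices. Consider
a non-zero contraction, and suppose that its curvature factors are
components of $D^{k_1}W,\dots,D^{k_n}W$. By \eqref{three}, at most two
lower indices of each are contracted with $\theta$'s. This leaves at
least
$$
(k_1+1)+\dots+(k_n+1)
$$
lower indices to be contracted elsewhere. But apart from those on the
$\theta$'s there are at most $n$ upper unprimed indices, one on each
curvature factor. Therefore every $k_j$ is zero, each curvature factor
is contracted with exactly two $\theta$'s, and the curvature factors are
otherwise contracted only with each other. Their product is a multiple
of some $p_I$.

All unprimed indices of the remaining factors must then be contracted
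with $\theta$'s. Since the $\sQ$'s anticommute, these factors have the
form $\rho(\sQ^J\ell)$ with $|J|\ge2$, or $\rho(\sQ^Jv_j(y_j))$ with
$y_j\in V_j$. So the contraction is in the image of $\ev$. As $\cp$ is a
completely reducible $\fs_0$-module, the preimage can be chosen to
depend equivariantly on $y$.
\end{proof}

The value of $\ev$ at a point $x$ depends only on the Weyl spinor and on
the symmetrised components of the $D^k\ell$ and $D^kv_j$ at $x$. For a
given structure, and a given $1$-jet of $\xi$ at $x$, {\em these
symmetrised components can be prescribed freely}, subject to reality in
the case of $\ell$. Indeed, if $\ell$ or $v_j$ is altered by a term
vanishing to order $k$ at $x$, where $k\ge2$ for $\ell$, then its
components of lower order are unchanged and that of order $k$ changes
by the leading term of the alteration.

\begin{lemma}\label{indep}
Let $\Phi\in\cp$ lie in a sum of $\fs_0$-submodules of types $(r,s)$ with
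$r\le q$. If $\ev\Phi=0$ for all structures, scales and fields, then
$\Phi=0$. If $\Phi\in\Sym R\otimes K$, it is enough to assume this for
the flat structure.
\end{lemma}
\begin{proof}
We may suppose that there is a single type $(r,s)$. Write $E$ for the
fibre of $\ce_A$, and take first $\Phi\in\Sym R\otimes K$. Then $\ev\Phi$ is
a polynomial map from the free variables just described to
$\wedge(E\otimes\C^2)$. It is defined for every vector space $E$, and is
natural in $E$. By Schur--Weyl duality the natural maps
$\otimes^nE\to\wedge^n(E\otimes\C^2)$ have as a basis the contractions
with the products $\theta_{a_1}\cdots\theta_{a_n}$. Permuting the factors
of $\otimes^nE$ permutes the labels $a_1,\dots,a_n$ and multiplies by the
sign. Imposing the symmetries of the variables, we see that $\ev$
identifies $\Sym R\otimes K$ with the space of all such natural maps which
are linear in each $v_j$. The map $\ev\Phi$ takes values in a sum of
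copies of a Schur functor whose diagram has $r$ rows. So if $\Phi\ne0$
its image contains this functor, and the map is non-zero whenever
$\dim E\ge r$.

In general write $\Phi=\sum\Phi_Ip_I$. Suppose that $\Phi\ne0$, and choose
$I$ with $\Phi_I\ne0$ and $k=|I|$ least. Then $\Phi_I$ has type
$(r-k,s-k)$, and so $k\le s\le q$. By Lemma \ref{dense} the identity
$\ev\Phi=0$ holds when the Weyl spinor is replaced by any complex tensor
with the same symmetries. Let $\tau$ be a permutation of $\{1,\dots,k\}$
with cycle type $I$. In a basis, take $W_{AAA}{}^{\tau(A)}=1$ for
$A\le k$, and let all other entries vanish. This is trace-free since
$\tau$ has no fixed points.

Put $\eta_A=\theta^A_1\theta^A_2$, so that $\eta_A^2=0$. Then $p_j$ is $j$
times the sum, over the cycles of $\tau$ of length $j$, of the product of
the $\eta_A$ along the cycle. Hence $p_{I'}$ vanishes unless $I'$ is
obtained from $I$ by deleting parts, and $p_I$ is a non-zero multiple of
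$\eta_1\cdots\eta_k$. By the choice of $I$ we obtain
$\eta_1\cdots\eta_k\ev\Phi_I=0$. Thus $\ev\Phi_I$ vanishes on setting
$\theta^A_a=0$ for $A\le k$. This contradicts the first paragraph,
applied with $\dim E=q-k\ge r-k$.
\end{proof}

\smallskip\noindent{\bf The main theorem.}

\begin{theorem}\label{main}
Suppose that $c(V)=c(V_1)+\dots+c(V_t)$. Then $\varphi\mapsto\cd_\varphi$
is an isomorphism from
$$
\Hom_{\gl(2|2)}\bigl(K(V),\,K(V_1)\otimes\dots\otimes K(V_t)\otimes
\C[p_2,p_3,\dots]\bigr)
$$
onto the space of all invariant operators
$\ce(V_1)\times\dots\times\ce(V_t)\to\ce(V)$ on half-flat structures. This
holds for every $q\ge2$ and for either real form.
\end{theorem}
\begin{proof}
The operator $\cd_\varphi$ equals $\ev\circ\varphi|_V$, so the map is
injective by Lemma \ref{indep}.

Let $\cd$ be an invariant operator, and write $\cd=\ev\circ\Phi$ as in
Lemma \ref{normal}. Let $\Phi_0:V\to K\otimes\Pi$ be the part of $\Phi$ of
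degree zero in $\Sym R$. Fix $y\in V$, a structure and fields, and let
$F\in\ca$ be the image of $\Phi_0(y)$ under \eqref{product}. It does not
depend on a scale. At any point $x$ there is a scale, with arbitrary
$1$-jet, for which $\rho(\sQ^J\ell)$ vanishes at $x$ whenever $|J|\ge2$.
Computing $\cd$ in these scales, we find that
\begin{equation}\label{allsplit}
\cd(v_1,\dots,v_t)(y)=\rho F
\end{equation}
for every splitting \eqref{split}. In particular $\cd=\ev\circ\Phi_0$. It
remains to show that $\fs_{-1}$ annihilates $\Phi_0(V)$, for then $\Phi_0$
extends to the required homomorphism $\varphi$.

The left hand side of \eqref{allsplit} does not depend on the splitting.
By \eqref{change}, the part of $\hat\rho F$ which is linear in $\Upsilon$
is $\Upsilon^i_A\theta^A_a\rho(\sS^a_iF)$. So, fixing $i$ and writing
$G^a=\rho(\sS^a_iF)$, we have $\theta^A_aG^a=0$. Applying
$\partial/\partial\theta^A_b$ and contracting over $A$ gives
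\begin{equation}\label{eigen}
\sB^b_aG^a=q\,G^b .
\end{equation}
The pair $(G^1,G^2)$ is an element of $\ca_0\otimes\C^2$ which has the same
type $(r,s)$ as $y$. The operator on the left of \eqref{eigen} is the
split Casimir operator $\sum E_{ab}\otimes E_{ba}$ of $\gl(2)$. On
elements of type $(r,s)$ its eigenvalues are $r-1$ and $s-2$, according
as the factor in $\ca_0$ has type $(r-1,s)$ or $(r,s-1)$. Both are less
than $q$, and so $G^a=0$.

Thus $\ev(\sS^a_i\Phi_0(y))=0$ for all structures, scales and fields. The
only types which occur in $\sS^a_i\Phi_0(y)$ are $(r-1,s)$ and $(r,s-1)$,
so this element vanishes by Lemma \ref{indep}.
\end{proof}

In particular these operators have order at most four in each argument,
and their list is the same in all dimensions in which the bundles are
non-zero. For $t=0$ we obtain an analogue of Gilkey's theorem.

\begin{corollary}
The monomials $p_I$ with $|I|\le q$ are a basis of the invariant
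differential forms of half-flat structures.
\end{corollary}

\begin{corollary}\label{curved}
Every balanced $G$-invariant multilinear differential operator between
the bundles $\ce(V)$ on the flat model has a canonical extension to all
half-flat structures. The extension is linear and respects composition
and permutation of arguments. So every identity between such operators
on the flat model holds on all half-flat structures.
\end{corollary}
\begin{proof}
In an affine chart of the model a $G$-invariant operator has constant
coefficients and is $G_0$-equivariant. So, in the scale of the chart, it
equals $\ev\circ\Phi_0$ for some $\Phi_0:V\to K$. By invariance the same
formula holds in all $G$-translates of this scale, and these induce all
splittings at a point. This gives \eqref{allsplit}. The rest of the
proof above, with the last sentence of Lemma \ref{indep}, shows that the
operator is $\cd_\varphi$ for a unique $\varphi\in\Hom_\fs(K(V),K)$. We take
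$\cd_\varphi$ as the extension. By construction, composing or permuting
the operators corresponds to composing or permuting the homomorphisms.
\end{proof}

\section{New elliptic complexes}\label{complexes}

By \eqref{frob}, a complex of Kac modules
\begin{equation}\label{kcomplex}
\cdots\leftarrow K(V^{j-1})\leftarrow K(V^j)\leftarrow K(V^{j+1})
\leftarrow\cdots
\end{equation}
gives a complex of linear invariant operators
$\ce(V^j)\to\ce(V^{j+1})$. We allow the $V^j$ to be reducible, but suppose
that all summands of $V^j$ have the same degree $n_j$. Then the $j$th
operator has order at most $n_{j+1}-n_j$, and we take its symbol in that
order.

\begin{theorem}\label{ell}
If \eqref{kcomplex} is exact, then the corresponding complex of
invariant operators is elliptic on every quaternionic manifold.
\end{theorem}
\begin{proof}
Fix a point of $\cu$, write $E$ for the fibre of $\ce_A$, and let
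$\zeta^i_A$ be a non-zero real covector. For the quaternionic real form
$\zeta^1_A$ and $\zeta^2_A$ are linearly independent. Let $\sQ^i_a$ act on
$\wedge(E\otimes\C^2)$ as multiplication by $\theta^A_a\zeta^i_A$. These four
elements are linearly independent, so $\wedge(E\otimes\C^2)$ is a free
$\wedge\fs_1$-module. It is therefore injective, since an exterior algebra
is self-injective. Hence the functor which takes a module $N$ to the
$\sB$-invariants of
$$
\Hom_{\wedge\fs_1}\bigl(N,\wedge(E\otimes\C^2)\bigr)
$$
is exact on finite dimensional modules which are completely reducible
over $\fs_0$. It takes $K(V)$ to the fibre of $\ce(V)$. It takes $\varphi$
to the symbol of $\cd_\varphi$, because the symbol of $\rho\circ\sQ^J$ is
the corresponding product of the $\theta^A_a\zeta^i_A$.
\end{proof}

We apply this to the Koszul resolution
\begin{equation}\label{koszul}
0\leftarrow C_k\leftarrow K(C_k)\leftarrow K(\fs_1\otimes C_k)\leftarrow
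K(\odot^2\fs_1\otimes C_k)\leftarrow\cdots .
\end{equation}
Its maps send a generator $Q_1\cdots Q_j$, $Q_l\in\fs_1$, to
$\sum_lQ_l\otimes Q_1\cdots\widehat{Q_l}\cdots Q_j$. This element is
annihilated by $\fs_{-1}$, by the Jacobi identity and because
$[\fs_{-1},\fs_1]$ acts trivially on $C_k$. So the maps are
$\fs$-homomorphisms. The sequence is exact, being the usual Koszul
complex $\wedge\fs_1\otimes\odot\fs_1$.

The dual of $K(V)$ is freely generated over $\wedge\fs_1$ by its part of
lowest degree. Hence $K(V)^*\simeq K(V^*\otimes C_{-2})$, and the dual of
\eqref{koszul} for $C_{-k-2}$ is an exact sequence
\begin{equation}\label{cokoszul}
\cdots\leftarrow K(\odot^2\fs_1^*\otimes C_k)\leftarrow
K(\fs_1^*\otimes C_k)\leftarrow K(C_k)\leftarrow C_{k+2}\leftarrow0 .
\end{equation}
By degree, the image of $C_{k+2}$ is $\wedge^4\fs_1\otimes C_k$. So
\begin{equation}\label{box}
\Box=\sQ^1_1\sQ^1_2\sQ^2_1\sQ^2_2:\ \Lambda^{k,k}\to\Lambda^{k+2,k+2}
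\end{equation}
is an invariant operator. Let $\Lambda^j_{\le k}$ and $\Lambda^j_{\ge k}$ be
the sums of the components $\Lambda^{r,s}$ of the $j$-forms with $r\le k$
and with $s\ge k$, respectively.

\begin{theorem}\label{complex}
Let $0\le k\le q-2$. The invariant operators
$\Lambda^{k,k}\to\Lambda^{k+2,k+2}$ are spanned by $\Box$ and by
multiplication with $p_2$, and $\Box\circ\Box=0$. On every half-flat
structure there is a complex of invariant operators
$$
0\to\Lambda^0_{\le k}\to\dots\to\Lambda^{2k}_{\le k}
\xrightarrow{\ \Box\ }\Lambda^{2k+4}_{\ge k+2}\to\dots\to
\Lambda^{2q}_{\ge k+2}\to0,
$$
in which all the other operators have first order. On quaternionic
manifolds it is elliptic. In particular, on a compact quaternionic
manifold the space
$$
\{\psi\in\Gamma(\Lambda^{k+2,k+2}):d\psi=0\}\big/\,\Box\,\Gamma(\Lambda^{k,k})
$$
is finite dimensional.
\end{theorem}
\begin{proof}
The only one-dimensional $\fs_0$-submodules of $\wedge\fs_1$ are
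$\wedge^0\fs_1$ and $\wedge^4\fs_1$. So the first claim follows from
Theorem \ref{main}, and $\Box\circ\Box=0$ since the $\sQ$'s anticommute.

Now splice \eqref{cokoszul} with the resolution \eqref{koszul} of
$C_{k+2}$. The result is an exact complex of Kac modules, to which
Theorem \ref{ell} applies. The Cauchy decomposition gives
$$
\ce(\odot^j\fs_1^*\otimes C_k)=\Lambda^{2k-j}_{\le k},\qquad
\ce(\odot^j\fs_1\otimes C_{k+2})=\Lambda^{2k+4+j}_{\ge k+2}.
$$
The exterior derivative maps $\Lambda^{k+2,k+2}$ to $\Lambda^{k+3,k+2}$. If
the latter is non-zero then, by Theorem \ref{main}, $d$ is the only
invariant operator between these bundles, up to a constant. So it is
the operator following $\Box$, and the last claim is the finiteness of
the cohomology of an elliptic complex.
\end{proof}

It follows that the operators of \cite[Theorem 5.1]{GS} are given by the
formula \eqref{box}, up to a constant factor and a multiple of $p_2$. For
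$q=2$ the complex consists of the Paneitz operator alone. In general it
resembles the complex which computes Bott--Chern cohomology \cite{Sch},
with $\Box$ in the place of $\partial\bar\partial$.

\section{$Q$-curvature and global invariants}\label{global}

Fix a scale. The matrix $\vt^i_a=\sQ^i_a\ell=\xi^i_\alpha\nd X^\alpha_a$ is
the connection form of $\ce^{A'}$ on $\cu$. Its curvature and the
associated characteristic form are
\begin{equation}\label{u}
\Theta^i_j=\rho(d\vt^i_j)=\ev\bigl((\sQ^1_1+\sQ^2_2)\sQ^i_j\bigr),\qquad
u=\tr(\Theta\wedge\Theta).
\end{equation}

\smallskip\noindent{\bf The $Q$-curvature.}
The following extends Branson's $Q$-curvature \cite{Bra} from dimension
four.

\begin{theorem}\label{Qthm}
The form $\cq=\Box\ell$ is a closed section of $\Lambda^{2,2}$. Under
$\hat\xi=e^\omega\xi$ it transforms by $\hat\cq=\cq+\Box\omega$. Its de Rham
class is that of $-u/2$.
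\end{theorem}
\begin{proof}
The element $\Box\otimes1$ of $K(C_0)$ is annihilated by $\fs_{-1}$. So in
$U(\fs)$ the commutator of $\sS^a_i$ with $\Box$ lies in
$(\wedge^3\fs_1)\fs_0$. Since $\fs_0$ takes $\ell$ to constants, it follows
that $\cq\in\ca_0$ and that $\cq$ transforms as $C_2$. It is closed because
$\wedge^5\fs_1=0$, and $\hat\ell=\ell+\omega$ gives the transformation law.

On $\cu$ we have $\cq=d\sigma$, where
$\sigma=\frac12\sQ^1_2\sQ^2_1(\sQ^2_2-\sQ^1_1)\ell$ is invariant under the
structure group. The ideal generated by the $\theta^A_a$ is preserved by
$\fs_1$, and modulo this ideal $\sQ^j_b\vt^i_a=-\vt^i_b\vt^j_a$. So on the
fibres $\sigma$ restricts to
$$
\tfrac12(\vt^1_1-\vt^2_2)\vt^1_2\vt^2_1=\tfrac16\tr\vt^3 .
$$
The Chern--Simons form $\tr(\vt\Theta-\frac13\vt^3)$ has differential $u$.
Hence $\cq+u/2$ is the differential of an invariant $3$-form which
vanishes on the fibres. Restrict to the subbundle $\ell=0$, whose
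structure algebra is a real form of $\mathfrak{sl}(2)$. As this algebra
has no cohomology in degrees one and two, the $3$-form differs by an
exact form from a form pulled back from $M$.
\end{proof}

\smallskip\noindent{\bf Global invariants.}
Let $\ci$ be a semi-invariant of the structure alone, with values in the
forms of top degree $2q$. We call $\ci$ a {\em global invariant} if
$$
\int(\ci_{\hat\xi}-\ci_\xi)=0
$$
on every oriented half-flat structure, whenever $\hat\xi=e^\omega\xi$ with
$\omega$ compactly supported. By Chern--Weil theory the polynomials of
degree $2q$ in $u$ and the $p_k$ have this property. So do the
differentials of semi-invariant forms.

\begin{theorem}\label{DS}
Every global invariant has the form
$$
\ci=\sum_{2j+|I|=q}c_{j,I}\,u^j\wedge p_I+d\gamma,
$$
where the $c_{j,I}$ are constants and $\gamma$ is a semi-invariant form.
In particular its integral over a compact quaternionic manifold is a
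characteristic number.
\end{theorem}
\begin{proof}
By Lemmas \ref{normal} and \ref{indep} we can write
$\ci=\ev\sum\Phi_Ip_I$ in a unique way, with $\Phi_I\in\Sym R$ transforming
as $C_{q-|I|}$. Let $k$ be the least $|I|$ with $\Phi_I\ne0$, and put
$m=q-k$. If $m=0$ then all the $\Phi_I$ are constants and we are done.
Otherwise let $n$ be the least integer such that, for some $I$ with
$|I|=k$, the part $\Phi^n_I$ of $\Phi_I$ in $\Sym^nR$ is non-zero. Elements
of $R$ have degree at least two, so $1\le n\le m$. We shall subtract terms
of the stated form so as to increase $(k,n)$ in the lexicographic order.
The theorem then follows by induction.

Let $\fs_1$ act on $\Sym^n(\wedge\fs_1)$ by derivations, through
multiplication in $\wedge\fs_1$. We claim that
\begin{equation}\label{claim}
\Phi^n_I\in\fs_1\cdot\Sym^n(\wedge\fs_1)\qquad\text{for }|I|=k .
\end{equation}
Under $\hat\xi=e^\omega\xi$ the form $\rho(\sQ^J\ell)$, $|J|\ge2$, changes by
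a polynomial in the derivatives of $\omega$ of total order at most $|J|$.
The linear part of this change has symbol obtained by putting
$\sQ^i_a=\theta^A_a\zeta^i_A$ in $\sQ^J$. Take the part of $\ci_{\hat\xi}$ of
degree $n$ in $\omega$, and polarise it. We obtain an $n$-linear operator
of total order at most $2m$. A term of order $2m$ must come from some
$|I|=k$ and must have every factor from $R$ varied. So the symbol in
this order is a non-zero multiple of
$$
\sum_{|I|=k}\Phi^n_I(\theta\zeta_1,\dots,\theta\zeta_n)\,p_I ,
$$
where $\Phi^n_I$ is viewed in $\otimes^n(\wedge\fs_1)$ and $\zeta_l$ is used
in the $l$th factor. The operator integrates to zero. Testing it on
rapidly oscillating functions whose phases add up to zero, we see that
the symbol vanishes when $\zeta_1+\dots+\zeta_n=0$.

The elimination of $\zeta_n$ corresponds to the quotient map
$$
\otimes^n(\wedge\fs_1)\to
\otimes^n(\wedge\fs_1)\big/\fs_1\cdot\otimes^n(\wedge\fs_1)
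\simeq\otimes^{n-1}K(C_0).
$$
So the image of $\sum\Phi^n_Ip_I$ evaluates to zero on functions whose
symmetrised components are the powers of $\zeta_1,\dots,\zeta_{n-1}$, and
hence on all functions. By Lemma \ref{indep} this image is zero, which
proves \eqref{claim}. By Lemma \ref{tor} there are now two cases.

Suppose first that $n=m$ and that this is even. Then the elements of
$\Sym^mR$ which transform as $C_m$ and satisfy \eqref{claim} form a space
of dimension one. By \eqref{u}, the component of $u^{m/2}$ in
$\Lambda^{m,m}$ is $\ev\Psi$, for an element $\Psi\in\Sym^mR$ which does not
depend on $q$. For $q=m$ the form $u^{m/2}$ is a global invariant, so
$\Psi$ satisfies \eqref{claim}. Its integral over $\mathbb HP^{m/2}$ is not
zero, so $\Psi\ne0$. Thus each $\Phi^n_I$ is a multiple of $\Psi$, and it
is removed by subtracting a multiple of $u^{m/2}\wedge p_I=\ev(\Psi p_I)$.

In the other case $\Phi^n_I=\sQ^i_a\cdot G^a_i$ with $G^a_i\in\Sym^nR$. By
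complete reducibility we may take $G$ in
$\Hom_{\fs_0}(\fs_1^*\otimes C_m,\Sym^nR)$. Then $\gamma_I=\ev\circ G$ is a
semi-invariant with values in $\Lambda^{m,m-1}$. Write the component of
$d\gamma_I$ in $\Lambda^{m,m}$ as $\ev\sum H_{I'}p_{I'}$, so that
$$
d(\gamma_I\wedge p_I)=\ev\sum H_{I'}p_{I'}p_I .
$$
The component $\Lambda^{m,m-1}\to\Lambda^{m,m}$ of $d$ is a non-zero
invariant operator. So by Theorem \ref{main} it is a non-zero multiple of
the contraction with $\sQ^i_a$. Now evaluate on an affine chart of the
flat model, with $e^\omega$ times the scale of the chart. There
$\rho(\sQ^J\ell)$ is, to first order in $\omega$, obtained by putting
$\sQ^i_a=\theta^A_a\partial^i_A$ in $\sQ^J\omega$. It follows that
$H_\emptyset$ is a non-zero multiple of $\Phi^n_I$, plus terms in
$\Sym^{n'}R$ with $n'>n$. So subtracting a multiple of
$d(\gamma_I\wedge p_I)$ removes $\Phi^n_I$ and alters only later terms.
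\end{proof}

\section{Further remarks}\label{remarks}

\noindent{\bf Counting operators.}
Suppose that $K(V)$ is irreducible, that is {\em typical} in the sense
of \cite{Kac}. Then it splits off from any finite dimensional module
which is completely reducible over $\fs_0$ and has it as a composition
factor, and it occurs in no other Kac module. For $t\ge1$ the module
$K\otimes\Pi$ is filtered by the Kac modules of the $\fs_0$-constituents
of
$$
V_1\otimes\dots\otimes V_t\otimes(\otimes^{t-1}\wedge\fs_1)\otimes\Pi .
$$
So the number of independent operators in Theorem \ref{main} is the
multiplicity of $V$ in this module. For the other $V$, which include the
forms, one has to find the kernel of $\fs_{-1}$ on the $V$-isotypic part
of $K\otimes\Pi$. This is a finite linear problem in which neither $q$ nor
the curvature appears.

\smallskip\noindent{\bf The Swann bundle.}
In the quaternionic case $\cu$ is hypercomplex and $\fs_1$ is spanned by
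$d$ and its three twists $d_I,d_J,d_K$. So $\Box$ is a multiple of
$dd_Id_Jd_K$ on $\cu$. On hyperk\"ahler manifolds the same product was
used by Gerasimov and Kotov \cite{GK} to transgress characteristic
forms.

\smallskip\noindent{\bf Limits of the method.}
We have not classified the operators between bundles with three or more
columns, nor the unbalanced ones. With three sets of odd variables the
proof of Theorem \ref{susy} produces the term
$W_{\alpha\beta\gamma}{}^\delta\theta^\alpha_1\theta^\beta_2\theta^\gamma_3$. So
the analogous operators satisfy the relations of $\gl(2|3)$ only when the
structure is locally flat.

\appendix
\section{Prescribing the Weyl spinor}

\begin{lemma}\label{dense}
Fix $q$ and the real form. Let $f$ be a polynomial on the complex
trace-free tensors $W_{ABC}{}^D=W_{(ABC)}{}^D$. If $f$ vanishes on the
Weyl spinors of all half-flat structures, in all frames, then $f=0$.
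\end{lemma}
\begin{proof}
We use the non-linear graviton construction \cite{Pen,BE}. The rational
curves with normal bundle $\mathcal O(1)^{\oplus q}$ in a complex manifold
of dimension $q+1$ form a complex half-flat structure, and a compatible
real structure selects a real slice. By Kodaira's theorem \cite{Kod}
such curves persist under small deformations.

Take a neighbourhood of the zero section of
$\mathcal O(1)^{\oplus q}\to\C P^1$, with base coordinate $\mu$ and fibre
coordinates $z^A$. Put $N^D(z)=W_{ABC}{}^Dz^Az^Bz^C$. Cut along $|\mu|=1$
and reglue by the flow, for a small time $\varepsilon$, of
$\mu^{-1}N^D\partial/\partial z^D$. The real structure of the flat model is
$(\mu,z)\mapsto(\mp1/\bar\mu,\,jz/\bar\mu)$, where $j$ is antilinear and
$j^2=\mp1$. It exchanges the two halves. It is compatible with the
regluing when $jNj^{-1}=\pm N$, and this condition defines a real form
of the space of tensors $W$.

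Near $\mu=0$, and with a suitable sign for $\varepsilon$, the deformed
sections are
$$
z^D=x^D+\mu y^D+\varepsilon\mu^2N^D(y)+O(\varepsilon^2),
$$
where the first two Taylor coefficients $x,y$ serve as coordinates.
Modulo $\varepsilon^2$, the level sets of $z$ at fixed $\mu$ are spanned by
$e^1_A-\mu e^2_A$, where
$$
e^1_A=\frac{\partial}{\partial y^A},\qquad
e^2_A=\frac{\partial}{\partial x^A}
+\varepsilon\,\partial_AN^D(y)\frac{\partial}{\partial y^D}.
$$
So these fields form a frame adapted to \eqref{fund}. To the same order
the connection given by
$$
\nd_{e^1_A}e^i_B=0,\qquad
\nd_{e^2_A}e^i_B=-\varepsilon\,\partial_A\partial_BN^D\,e^i_D
$$
is torsion-free and preserves both spinor volume forms. Its curvature is
$-6\varepsilon W_{ABC}{}^D$. Thus for every $W$ in a real form of the
space of tensors there are structures whose Weyl spinor at a point is
$c\,\varepsilon W+O(\varepsilon^2)$, with a fixed $c\ne0$. The homogeneous
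part of $f$ of lowest degree vanishes on this real form, and so $f=0$.
\end{proof}

\section{A Koszul computation}

For a $\wedge\fs_1$-module $L$ we write $H_j(L)$ for the homology of the
abelian superalgebra $\fs_1$ with values in $L$. It is computed by the
complex $\odot^j\fs_1\otimes L$, and $H_0(L)=L/\fs_1L$. As before, $\Sym$
and $\Alt$ denote symmetric and exterior powers in the super sense,
while $\odot$ denotes ordinary symmetric powers.

\begin{lemma}\label{tor}
Let $n\ge1$, and let $Z$ be the space of elements of
$$
\Sym^nR\cap\fs_1\cdot\Sym^n(\wedge\fs_1)
$$
which transform as $C_m$ under $\fs_0$. If $m=n$ and $n$ is even, then
$\dim Z=1$. Otherwise $Z\subset\fs_1\cdot\Sym^nR$.
\end{lemma}
\begin{proof}
Put $L=\wedge\fs_1$ and $N=L/R=\C\oplus\fs_1$. The exact sequence
$0\to R\to L\to N\to0$ gives an exact sequence of $\wedge\fs_1$-modules
\begin{multline*}
0\to\Sym^nR\to\Sym^nL\to\Sym^{n-1}L\otimes N\to\cdots\\
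\cdots\to L\otimes\Alt^{n-1}N\to\Alt^nN\to0 .
\end{multline*}
The $n$ middle terms are projective, being summands of tensor products
with the free module $L$. Hence the kernel of
$H_0(\Sym^nR)\to H_0(\Sym^nL)$ is $H_n(\Alt^nN)$.

Now $\Alt^nN=\odot^{n-1}\fs_1\oplus\odot^n\fs_1$. The algebra $\fs_1$ maps
the first summand to the second by multiplication, and annihilates the
second. So $H_n(\Alt^nN)$ is the sum of the kernel of the first of the
polarisation maps
\begin{align*}
\odot^n\fs_1\otimes\odot^{n-1}\fs_1&\to\odot^{n-1}\fs_1\otimes\odot^n\fs_1,\\
\odot^{n+1}\fs_1\otimes\odot^{n-1}\fs_1&\to\odot^n\fs_1\otimes\odot^n\fs_1
\end{align*}
and the cokernel of the second. These maps are given by the lowering
operator of the algebra $\mathfrak{sl}(2)$ which acts on polynomials in
two vector variables. So the first is bijective. The cokernel of the
second is the space of $\mathfrak{sl}(2)$-invariants of bidegree $(n,n)$.

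This space has degree $2n$, so it can contain $C_m$ only if $m=n$. The
semisimple part of $\fs_0$ acts on $\fs_1\simeq\C^4$ as
$\mathfrak{so}(4)$. The $\mathfrak{so}(4)$-invariants of two vectors are
the polynomials in their Gram matrix, and those which are also
$\mathfrak{sl}(2)$-invariant are the polynomials in its determinant. So
$C_n$ occurs once if $n$ is even, and not at all if $n$ is odd. Finally,
$\fs_1\cdot\Sym^nR$ has no non-zero elements of degree $2n$, which gives
the dimension of $Z$ in the first case.
\end{proof}

\end{document}
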